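\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Nat}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Periodicity in atomic pattern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atkinson, Murphy and Ru\v skuc proved that if the subpermutations of a bijection $\Nat\to\Nat$ form a finitely based class, then the class is almost sum-complete or the bijection is ultimately periodic. We prove a structure theorem for all bijections whose domain has finitely many limit points, with no condition on the range. In place of a finite basis we need only a definition in monadic second-order logic. For domain $\Nat$ the result is an exact classification. The theorem covers every ordinal domain below $\omega^2$, and it fails at $\omega^2$.
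\end{abstract}

\section{Introduction}

A pattern avoidance class is \emph{atomic} if it is not the union of two proper subclasses. Equivalently, it is the set $\Sub(\pi)$ of finite subpermutations of some bijection $\pi:A\to B$ between linearly ordered sets. Atkinson, Murphy and Ru\v skuc proposed studying atomic classes through the order types of $A$ and $B$. For $A=B=\Nat$, when the class is called \emph{natural}, they proved the following.

\begin{theorem}[{\cite[Theorem 3.1]{AMR}}]\label{old}
A finitely based natural class $X$ has one of two forms. Either $X=\Sub(\gamma)\oplus S$, with $\gamma$ finite and $S$ a uniquely determined sum-complete class, or $X=\Sub(\pi)$ for a unique $\pi:\Nat\to\Nat$, which satisfies $\pi(n+P)=\pi(n)+P$ for some $P>0$ and all large $n$.
\end{theorem}

They also showed that the generating function is rational in the second case. Murphy \cite{Murphy} showed that naturality of a finitely based class is decidable. The closest later work is that of Huczynska and Ru\v skuc \cite{HR} on \emph{supernatural} classes, where one of the two sets is $\Nat$ and the other is arbitrary. They study how the arbitrary order constrains the class, and how different representations of one class are related. (They take the range to be $\Nat$. We take the domain, which amounts to passing to inverses.) As far as we know, Theorem \ref{old} has not been extended to supernatural classes, or to bijections $\mathbb Z\to\mathbb Z$.

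We strengthen Theorem \ref{old} in three ways.
\begin{enumerate}
\item The domain may be any finite sum of finite orders and copies of $\omega$ and its reverse $\omega^*$, and the range is arbitrary. The class then splits into a periodic part and a sum-complete part (Theorem \ref{main}).
\item The class need only be definable in monadic second-order logic.
\item For domain $\Nat$ this weaker hypothesis admits a converse, and we obtain an exact classification of the definable supernatural classes (Theorem \ref{super}). By contrast, a periodic natural class need not be finitely based \cite[Section 4]{AMR}.
\end{enumerate}

We take from \cite{AMR} the plan of cutting $\pi$ into layers, bounding the layers by the Erd\H os--Szekeres theorem, and letting a finite state determine each layer from the previous ones. The argument there is anchored by the final sum components of the basis elements. We use the kernel of $\pi$, in the sense of Pouzet \cite{Pouzet}, instead. The main new difficulty is that, when there are several limit points, an embedding may move a point from the neighbourhood of one to that of another.

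Section \ref{tools} collects our tools. Section \ref{structure} states and proves the two theorems. Section \ref{examples} gives a finitely based periodic class that is not natural, and shows that the hypothesis on the domain cannot be dropped.

We regard a \emph{permutation} as a countable set of points with two linear orders, horizontal and vertical. A bijection between countable sets of reals is identified with its graph, and every permutation arises in this way. An \emph{embedding} is an injection preserving both orders, and $\Sub(\pi)$ is the set of finite permutations, up to isomorphism, that embed in $\pi$. A \emph{class} is a set of finite permutations closed under taking subpermutations, the empty one included. Its \emph{basis} consists of its minimal non-members, and $\Av(C)$ is the class of permutations in which no member of $C$ embeds. An \emph{interval} of a permutation is a set of points that is contiguous in both orders. A permutation is \emph{indecomposable} if it is not a direct sum $\sigma\oplus\tau$ of non-empty permutations.

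\section{Gridded sums, kernels and definable classes}\label{tools}

Call a linear order \emph{tame} if it can be cut into finitely many consecutive pieces, each finite or of type $\omega$ or $\omega^*$. Examples are $\Nat$, $\mathbb Z$, the ordinals below $\omega^2$, and every bounded set of reals with finitely many limit points. The first observation is in the spirit of \cite{HR}, and we claim no novelty for it.

\begin{lemma}\label{tame}
Let $\pi:A\to B$ with $A$ tame. Then $B$ is tame, or $\Sub(\pi)$ contains every finite permutation.
\end{lemma}

\begin{proof}
We may take $B$ to be bounded. If it is not tame, then the image of some infinite piece of $A$ has infinitely many limit points. Choose disjoint neighbourhoods of $n$ of them. The values on that piece visit each neighbourhood infinitely often, so they visit the neighbourhoods in any prescribed order.
\end{proof}

A \emph{grid} consists of finitely many columns, listed from left to right, and finitely many rows, listed from bottom to top. Columns and rows are called \emph{lines}. Each column is directed leftwards or rightwards, and each row upwards or downwards. A \emph{gridded permutation} is a permutation whose points are assigned to columns and rows compatibly with its two orders. The words ``before'' and ``after'' on a line refer to the direction of that line. A gridded permutation is determined by the assignment together with the order along each line. If $A$ and $B$ are tame, then $\pi:A\to B$ has a \emph{tame gridding}: one in which every line is finite or has type $\omega$ in its own direction.

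The \emph{sum} $\sigma\boxplus\tau$ of two gridded permutations on the same grid is their disjoint union, with the points of $\sigma$ before those of $\tau$ on every line. This operation appears in the study of monotone grid classes \cite{BBR}. It is associative, and for one rightward column and one upward row it is $\oplus$. A class $S$ of finite gridded permutations is \emph{sum-complete} if it is closed under $\boxplus$. For a gridded permutation $\kappa$ we put
\[
\Sub(\kappa\boxplus S)=\bigcup_{\sigma\in S}\Sub(\kappa\boxplus\sigma).
\]
This is a class of ordinary permutations. Embeddings are never assumed to respect a gridding unless we say so.

The \emph{kernel} of $\pi$ is the set of points $x$ with $\Sub(\pi\setminus\{x\})\ne\Sub(\pi)$. A finite set $F\subseteq\pi$ \emph{pins} $U\subseteq F$ if every embedding of $F$ into $\pi$ fixes $U$ pointwise. The basic properties of kernels are known for general relational structures (see \cite{Pouzet}). We prove those we need.

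\begin{lemma}\label{kernel}
Let $X=\Sub(\pi)$ and let $\kappa$ be the kernel of $\pi$.
\begin{enumerate}
\item A finite set $U$ lies in $\kappa$ if and only if some $F$ pins it. In that case, if $\Sub(\pi')\subseteq X$, any two embeddings of $F$ into $\pi'$ agree on $U$.
\item Deleting finitely many points outside $\kappa$ changes neither $X$ nor $\kappa$.
\item The class $X$ determines $\kappa$ up to isomorphism.
\item If, in one of the two orders, only finitely many points lie between two given kernel points, or on one side of a given kernel point, then all of them belong to $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point pinned by $F$ lies in every copy of $F$, and hence in $\kappa$. Conversely, let $x\in\kappa$, and choose $\sigma\in X$ all of whose copies contain $x$. Let $Z$ be the intersection of all these copies. It is the intersection of finitely many of them, say $F_1,\dots,F_m$. An embedding $\phi$ of $\bigcup F_i$ satisfies $\phi(Z)=\bigcap\phi(F_i)\supseteq Z$. Since $Z$ is finite and ordered, $\phi$ fixes it pointwise. Thus $x$ is pinned, and taking unions pins any finite $U\subseteq\kappa$. For the last assertion, embed the union of the two images of $F$ into $\pi$.

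(2) By induction it suffices to delete one point $y\notin\kappa$. This preserves $X$, and the kernel of $\pi\setminus\{y\}$ plainly contains $\kappa$. By the last assertion of (1), a point pinned in $\pi\setminus\{y\}$ is pinned in $\pi$.

(3) Let $\Sub(\pi')=X$. For $x\in\kappa$, embed a set pinning $x$ into $\pi'$, and let $f(x)$ be the image of $x$. By (1), applied to unions of pinning sets, $f$ is well defined, preserves both orders, and takes values in the kernel of $\pi'$. The same construction from $\pi'$ to $\pi$ gives its inverse.

(4) Add the finite set in question to a set pinning the given kernel points. Every embedding of the result maps that finite set into itself, and so fixes it.
\end{proof}

A set of finite permutations is \emph{definable} if it is the set of finite models of a monadic second-order sentence in the two orders. Such a sentence may quantify over points and sets of points; see \cite{Braunfeld,JO}. Every finitely based class is definable. Griddings and other markings are recorded by finitely many unary predicates.

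The \emph{$q$-type} of a finite structure is the set of sentences of quantifier depth at most $q$ that it satisfies, and $\equiv_q$ denotes equality of $q$-types. We use two standard facts \cite{Libkin,Makowsky}.
\begin{itemize}
\item[(L1)] For a fixed finite relational signature there are finitely many $q$-types. If a structure is defined by fixed quantifier-free formulas on a disjoint union of structures, then its $q$-type is determined by their $q$-types.
\item[(L2)] A definable set of finite words is a regular language (the B\"uchi--Elgot--Trakhtenbrot theorem).
\end{itemize}
By (L1), the relation $\equiv_q$ is a congruence for $\boxplus$. Also, replacing an interval by a $\equiv_q$-equivalent permutation preserves the $q$-type.

We shall further use the fact that a sentence can quantify over the ways of \emph{adding} at most $k$ points, for fixed $k$. Indeed, such an extension is specified by the nearest old point to the left of each new point, the nearest old point below it (where these exist), and a bounded amount of information about the new points themselves.

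\section{The structure of classes with a tame domain}\label{structure}

Call a permutation \emph{ultimately periodic} if there is an isomorphism without fixed points between two of its cofinite subsets. Finite permutations have this property trivially. For $\pi:\Nat\to\Nat$ it is the periodicity of Theorem \ref{old}. Our main results are as follows.

\begin{theorem}\label{main}
Let $X=\Sub(\pi:A\to B)$ be definable, where $A$ is tame, and suppose that $X$ is not the class of all permutations. Then $B$ is tame. Fix a tame gridding of $\pi$, and let $\kappa$ be its kernel, which as a permutation depends only on $X$.
\begin{enumerate}
\item $X=\Sub(\kappa\boxplus S)$, where $S$ is a definable sum-complete gridded class using only lines on which $\kappa$ is finite. If $X$ is finitely based, then $S$ may be taken finitely based.
\item $\kappa$ is ultimately periodic. More precisely, to each line $\ell$ on which $\kappa$ is infinite one can assign an integer $P_\ell>0$ with the following property. For all but finitely many $x\in\kappa$, if $x$ lies in column $c$ and row $r$, then the point $P_c$ places after $x$ on $c$ is also the point $P_r$ places after $x$ on $r$.
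\item If $X=\Sub(\kappa)$, then $X$ has a rational generating function.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{super}
A class $X$ is definable and of the form $\Sub(\pi:\Nat\to B)$, for some $B$, if and only if one of the following holds.
\begin{enumerate}
\item $X=\Sub(\gamma\boxplus S)$ on a grid with a single, rightward, column, where $\gamma$ is finite and $S$ is an infinite definable sum-complete gridded class.
\item $X=\Sub(\pi:\Nat\to B)$, where $\pi$ is its own kernel and there are $N$ and $P>0$ such that
\[
\pi(i)<\pi(j)\iff\pi(i+P)<\pi(j+P)\qquad(i,j\ge N).
\]
\end{enumerate}
The two cases are mutually exclusive. In the second, $X$ has a rational generating function, and $\pi$ is unique up to isomorphism among the representations of $X$ with domain $\Nat$.
\end{theorem}

Until the proof of Theorem \ref{main} is complete we keep its notation. Lemma \ref{tame} shows that $B$ is tame, and Lemma \ref{kernel}(3) shows that $\kappa$ depends only on $X$.

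Call a line \emph{rigid} if it contains infinitely many points of $\kappa$. By Lemma \ref{kernel}(4), these form a final segment of the line. So only finitely many points outside $\kappa$ come before a kernel point on some line. We delete them, as Lemma \ref{kernel}(2) allows. Now every rigid line lies in $\kappa$, and
\[
\pi=\kappa\boxplus\rho,\qquad\text{where }\rho=\pi\setminus\kappa.
\]
Let $q\ge1$ bound the quantifier depth of a sentence defining $X$.

\begin{lemma}\label{split}
Part (1) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $S_0$ be the class of finite gridded permutations having a gridded copy in $\rho\setminus D$ for every finite $D$. It uses no rigid line. It is sum-complete, because only finitely many points come before the points of a given copy on their lines.

Clearly $\Sub(\kappa\boxplus S_0)\subseteq X$. Conversely, let $\xi\in X$, and exhaust $\rho$ by finite sets $D_1\subseteq D_2\subseteq\cdots$. By Lemma \ref{kernel}(2), each $\pi\setminus D_n$ contains a copy of $\xi$. For infinitely many $n$ the part of this copy in $\rho$ is the same gridded permutation $\sigma$. Then $\sigma\in S_0$ and $\xi\in\Sub(\kappa\boxplus\sigma)$.

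Let $S$ consist of the finite gridded permutations each of whose gridded subpermutations has the $q$-type of a member of $S_0$. This is a definable class containing $S_0$, and it uses no rigid line. By (L1) it is sum-complete, and $\kappa'\boxplus\sigma\in X$ for all finite $\kappa'\subseteq\kappa$ and all $\sigma\in S$. Hence $X=\Sub(\kappa\boxplus S)$.

If the basis elements of $X$ have length at most $b$, we may instead let $S$ consist of the gridded permutations whose subpermutations of length at most $b$ lie in $S_0$. This class is finitely based, sum-complete and contains $S_0$. No basis element of $X$ embeds in $\kappa\boxplus\sigma$ for $\sigma\in S$.
\end{proof}

Parts (2) and (3) are trivial when $\kappa$ is finite, so suppose it is infinite. For a finite set $U\subseteq\kappa$, let $U^+$ consist of $U$ and all points that come before a point of $U$ on some line. This is again a finite subset of $\kappa$. Put $\overline U=U\cup U^+\cup U^{++}\cup\cdots$. This set meets every line in an initial segment.

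\begin{lemma}\label{reach}
There is a finite set $U\subseteq\kappa$ with $\overline U=\kappa$.
\end{lemma}

\begin{proof}
Consider the finite sets $U\subseteq\kappa$ that contain every kernel point lying on a non-rigid line. Choose one for which $C=\overline U$ contains as many whole rigid lines as possible, and suppose that $C\ne\kappa$. Then $C$ misses a point of a rigid line, and all later points of that line. So $\kappa\setminus C$ is infinite.

If $U\subseteq V\subseteq\kappa$ with $V$ finite, then $\overline V\setminus C$ is finite. Indeed, its points lie on rigid lines not contained in $C$, and by maximality $\overline V$ meets each of these in a proper initial segment. We can therefore find sets $C\subsetneq C_1\subsetneq C_2\subsetneq\cdots$ in $\kappa$, each meeting every line in an initial segment, with every $\beta_i=C_i\setminus C$ finite.

Choose $i<j$ with $\beta_i\equiv_q\beta_j$ as gridded permutations. We have $\beta_j=\beta_i\boxplus\delta$ with $\delta$ non-empty, so $\beta_j\boxplus\delta\equiv_q\beta_j$. Compare
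\[
\pi=C\boxplus\beta_i\boxplus\delta\boxplus(\pi\setminus C_j)
\quad\text{and}\quad
\pi'=C\boxplus\beta_i\boxplus\delta\boxplus\delta\boxplus(\pi\setminus C_j).
\]
Applying (L1) with finite subsets of the two outer summands gives $\Sub(\pi')\subseteq X$. But $\pi$ has two embeddings into $\pi'$ that disagree on $\delta\subseteq\kappa$. This contradicts Lemma \ref{kernel}(1).
\end{proof}

Fix a finite set $U_0$ with $\overline{U_0}=\kappa$, containing every kernel point on a non-rigid line and the first point $f_\ell$ of every rigid line $\ell$. Define $U_{i+1}=U_i^+$, and define the \emph{layers} $L_0=U_0$ and $L_{i+1}=U_{i+1}\setminus U_i$. Both lines through a point of $\kappa\setminus U_0$ are rigid, and
\begin{equation}\label{far}
\text{on every line, $L_i$ comes before $L_j$ whenever $j\ge i+2$.}
\end{equation}
For a rigid line $\ell$, let $p_{i,\ell}$ be the last point of $U_i$ on $\ell$. Let $I_{i,\ell}$ be the segment of $\ell$ from $f_\ell$ to $p_{i,\ell}$ inclusive. It is finite and contiguous in one of the two orders of $\pi$, its ends lie in $U_i$, and
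\[
U_{i+1}=U_0\cup\bigcup_{\ell\text{ rigid}}I_{i,\ell}.
\]

Give each point of $U_0$ its own mark. Let $Y$ be the set of marked, ungridded, permutations isomorphic to finite subsets of $\pi$ containing $U_0$. A \emph{marked embedding} is an embedding that preserves the marks.

\begin{lemma}\label{marked}
\begin{enumerate}
\item $Y$ is definable.
\item There is an integer $h$ such that, in any member of $Y$, a monotone interval of $h$ unmarked points can be replaced by arbitrarily long monotone intervals without leaving $Y$.
\item The only marked embedding of $U_i$ into $\pi$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ pin $U_0$. A marked permutation belongs to $Y$ if and only if at most $|F|$ points can be added to it to give a member of $X$ containing a copy of $F$ with the marks in their proper places. This condition is definable.

(2) Write $\iota_n$ for the increasing permutation of length $n$. By (L1), $\iota_a\equiv\iota_{a+d}$ for some $a,d>0$, where the equivalence is taken at the depth of a sentence defining $Y$. Hence $\iota_h\equiv\iota_{h+nd}$ for all $h\ge a$ and $n\ge0$. The same holds for decreasing permutations, and (L1) gives the claim.

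(3) Use induction on $i$. An embedding of $U_{i+1}$ that fixes $U_i$ maps each finite segment $I_{i,\ell}$ into itself, and therefore fixes it.
\end{proof}

The next lemma extends \cite[Lemma 3.9]{AMR}. The set $W$ in its proof prevents a point from escaping past the limit of its line.

\begin{lemma}\label{bounded}
If the grid has $k$ lines, then $|L_{i+1}|\le w:=k^2(h-1)^2$ for all $i\ge1$.
\end{lemma}

\begin{proof}
For perpendicular rigid lines $\ell$ and $m$, put $Z=L_{i+1}\cap I_{i,\ell}\cap m$. These sets cover $L_{i+1}$, so it suffices to prove $|Z|\le(h-1)^2$. Suppose not. By symmetry, we may take $\ell$ to be a row directed upwards.

The points of $Z$ lie strictly between $p_{i-1,\ell}$ and $p=p_{i,\ell}$ in height. In particular $p\in U_i\setminus U_{i-1}$ and $p\notin I_{i-1,\ell}$. Hence $p\in I_{i-1,c}$, where $c$ is the column of $p$. Let $W$ be the set of points of $I_{i-1,c}$ that are higher than $p$, and put
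\[
F=U_{i-1}\cup\{p\}\cup W\subseteq U_i.
\]

No point of $F$ lies vertically between two points of $Z$. Indeed, the points of $U_{i-1}$ on $\ell$ are below $Z$, while $p$ and $W$ are above it. No point of $F$ lies horizontally between two points of $Z$ either, since $F\cap m\subseteq I_{i-1,m}$ and $Z$ comes after $I_{i-1,m}$ on $m$.

By the Erd\H os--Szekeres theorem, $Z$ has a monotone subset $Z'$ of size $h$. We have just shown that $Z'$ is an interval of $F\cup Z'\in Y$. Lengthen this interval by Lemma \ref{marked}(2), and let $\phi$ be a marked embedding of the result into $\pi$.

By Lemma \ref{marked}(3), $\phi$ fixes $U_{i-1}$, so it maps $\{p\}\cup W$ into $I_{i-1,c}$. Thus at least $|W|$ points of $I_{i-1,c}$ lie above $\phi(p)$, and $\phi(p)$ is no higher than $p$. The lengthened interval is therefore mapped between $p_{i-1,\ell}$ and $p$ in height, and so into the finite set $I_{i,\ell}$. This is impossible once the interval is long enough.
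\end{proof}

We next show that $U_{i+1}$, together with its gridding, can be recognised from $U_i$. For $i\ge1$, an \emph{extension} of $U_i$ is a gridded permutation $E$ obtained by adding at most $w$ points to $U_i$, such that each new point
\begin{itemize}
\item lies on two rigid lines, and comes after $f_\ell$ on each of these lines $\ell$;
\item comes before $p_{i,\ell}$ on at least one of them.
\end{itemize}
If $y$ is a new point on $\ell$, the \emph{strip} of $(y,\ell)$ is the region between $f_\ell$ and $y$. It is measured horizontally if $\ell$ is a column and vertically if $\ell$ is a row. Call $E$ \emph{correct} if it satisfies the following conditions, in which membership of $Y$ ignores the gridding.
\begin{itemize}
\item[(a)] $E\in Y$.
\item[(b)] No extension of $U_i$ with more points belongs to $Y$.
\item[(c)] No member of $Y$ is obtained from $E$ by adding a monotone interval of $h$ points inside a strip.
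\end{itemize}

\begin{lemma}\label{correct}
Up to isomorphism of gridded permutations fixing $U_i$, the unique correct extension of $U_i$ is $U_{i+1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{bounded}, $U_{i+1}$ is an extension, and it satisfies (a). Let $E$ be any extension satisfying (a), and let $\phi$ be a marked embedding of $E$ into $\pi$. It fixes $U_i$. It therefore sends each new point into some $I_{i,\ell}\setminus U_i$, and so into $L_{i+1}$. Consequently (b) holds exactly when $\phi(E)=U_{i+1}$. Assume this. Then $\phi$ is unique, by Lemma \ref{marked}(3).

Let $y$ be a new point assigned to $\ell$ in $E$. We claim that (c) fails for the strip of $(y,\ell)$ if and only if infinitely many points of $\pi$ lie in the corresponding strip between $f_\ell$ and $\phi(y)$. If (c) fails, lengthen the added interval and embed the result. The embedding extends $\phi$, so this strip of $\pi$ contains arbitrarily many points. Conversely, the horizontal and vertical lines through the points of $U_{i+1}$ cut the strip into finitely many rectangles. If the strip is infinite, one rectangle contains a monotone set of $h$ points, and (c) fails.

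The line $\ell$ is a contiguous set of type $\omega$ starting at $f_\ell$, and $\phi(y)$ lies beyond $f_\ell$ in the direction of $\ell$. So the strip is finite exactly when $\phi(y)\in\ell$. Hence (c) says precisely that $\phi$ preserves the gridding.
\end{proof}

\begin{lemma}\label{periodic}
Part (2) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
For $i\ge2$, let $e_i$ be the isomorphism type of the gridded permutation $L_i\cup L_{i+1}$, with its two layers distinguished. There are finitely many possibilities for $e_i$. Let $\mathbf U_i$ be the marked gridded permutation $U_i$, with $w$ further unary predicates that number the points of $L_i$ from left to right.

Conditions (a)--(c) involve only the definable set $Y$ and the addition of boundedly many points. By Lemma \ref{correct}, for each possible value $e$ there is therefore a sentence, independent of $i$, that holds in $\mathbf U_i$ exactly when $e_i=e$. Let $Q$ bound the depths of these sentences, and let $t_i$ be the $Q$-type of $\mathbf U_i$. Then $t_i$ determines $e_i$.

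By \eqref{far}, the relations between a point of $L_{i+1}$ and a point of $U_{i-1}$ depend only on their lines. The relations between $L_{i+1}$ and $L_i$ are recorded in $e_i$. So $\mathbf U_{i+1}$ is defined on the disjoint union of $\mathbf U_i$ and the numbered layer $L_{i+1}$ by quantifier-free formulas depending only on $e_i$. By (L1), $t_i$ determines $t_{i+1}$. As there are finitely many types, there are $N\ge2$ and $s>0$ with $e_{i+s}=e_i$ for all $i\ge N$.

Let $T$ act on each $L_i$, for $i\ge N$, as the isomorphism $L_i\to L_{i+s}$. It preserves lines. It preserves the order along a line for points in equal or adjacent layers because $e_{i+s}=e_i$, and for all other pairs by \eqref{far}. Hence $T$ is an isomorphism from $\kappa\setminus U_{N-1}$ onto $\kappa\setminus U_{N+s-1}$, and it has no fixed point. Sufficiently far along a rigid line $\ell$, it advances every point by
\[
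P_\ell=|\ell\cap(U_{N+s-1}\setminus U_{N-1})|
\]
places. This number is positive because $T$ has no fixed point.
\end{proof}

For the enumeration we follow the method used for geometric grid classes in \cite{AABRV,Braunfeld}: choose one labelling of each permutation, then one word for that labelling. We need a theorem of Anisimov and Knuth \cite{AK}. If certain pairs of distinct letters of a finite ordered alphabet are allowed to commute, then the lexicographically least words of the resulting equivalence classes form a regular language.

\begin{lemma}\label{rational}
Part (3) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Put $d=3\max_i|L_i|$. A \emph{schedule} for a finite gridded permutation is a linear order on its points. The \emph{displacement} of a point on one of its lines is its rank along that line minus its rank, in the schedule, among the points of that line. Label each point by its column, its row and its two displacements. Call a labelling \emph{legal} if it arises in this way and all displacements lie in $[-d,d]$.

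Every member of $X=\Sub(\kappa)$ has a legal labelling. To see this, embed it in $\kappa$, schedule its points layer by layer, and apply \eqref{far}.

A labelling is legal exactly when three conditions hold: it specifies a gridding; on each line, rank minus displacement is a permutation of the ranks; and the union of the resulting linear orders on the lines is acyclic. Its schedules are then the linear extensions of this union. Since displacements are bounded, these orders can be defined by counting up to $2d$ points. So legality is definable. It is then also definable that a labelling is the \emph{least} legal labelling of its permutation, where labellings are compared lexicographically from left to right.

Reading the labels in the order of a schedule gives a word over a finite alphabet. The words that arise are those in which, for every line, rank plus displacement is a permutation of the ranks. This condition, and the two orders of the labelled permutation, are definable in the word by bounded counting. By (L2), the words that represent members of $X$ with their least legal labellings form a regular language $R$.

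Any two linear extensions of a finite acyclic relation are connected by exchanges of adjacent unrelated elements. So the words representing one labelled permutation form a single equivalence class, where two letters commute if they share neither a row nor a column. The lexicographically least words of the classes in $R$ form a regular language, by the theorem of Anisimov and Knuth. This language is in length-preserving bijection with $X$, so the generating function of $X$ is rational.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{super}]
Let $X=\Sub(\pi:\Nat\to B)$ be definable. The class of all permutations falls under case (1). For any other class, apply Theorem \ref{main} with a single column. By Lemma \ref{kernel}(4), the kernel is an initial segment of $\pi$. If it is finite we have case (1). Otherwise it is all of $\pi$, and we have case (2), with a rational generating function. Any other representation with domain $\Nat$ then has an isomorphic infinite kernel, and is equal to that kernel. This proves uniqueness.

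Conversely, suppose (1) holds. Let $\sigma_1,\sigma_2,\ldots$ list every member of $S$ infinitely often. Then $\gamma\boxplus\sigma_1\boxplus\sigma_2\boxplus\cdots$ represents $X$ and has domain of type $\omega$. Its kernel lies in $\gamma$, so (2) fails by Lemma \ref{kernel}(3). A permutation belongs to $X$ exactly when it can be gridded as $\gamma'\boxplus\sigma$ with $\gamma'\subseteq\gamma$ and $\sigma\in S$. Hence $X$ is definable.

Finally, suppose (2) holds. Put $\lambda(i)=i$ for $i<N$. For $i\ge N$, let $\lambda(i)$ be the member of $[N,N+P)$ congruent to $i$ modulo $P$. Each sequence $\pi(j),\pi(j+P),\ldots$ with $j\ge N$ is monotone, so it eventually stays on one side of any given term. Apply this to the terms $\pi(i)$ with $i<N+P$, and use periodicity for the others. We obtain $M$ such that, for $i<j$, the comparison of $\pi(i)$ with $\pi(j)$ depends only on $\lambda(i)$, $\lambda(j)$ and $\min(j-i,M)$.

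Label the $n$th term of a subsequence at positions $i_1<i_2<\cdots$ by
\[
\bigl(\lambda(i_n),\ \min(i_n-i_{n-1},M)\bigr),\qquad\text{where }i_0=0.
\]
The possible label sequences are described by a condition on the first label and a condition on consecutive labels. The comparison of two terms is determined by their labels and by adding the intervening gaps up to $M$. A permutation lies in $X$ exactly when it has a possible label sequence that gives all its comparisons correctly. So $X$ is definable.
\end{proof}

When $B=\Nat$ we may use a single upward row. The two cases then read $X=\Sub(\gamma)\oplus S$ and $\pi(n+P)=\pi(n)+P$ for large $n$, since the formula for $P_\ell$ gives the same value for the row and the column. The class $S$ is unique by \cite[Proposition 3.4]{AMR}, which says that $\Sub(\gamma_1)\oplus S_1=\Sub(\gamma_2)\oplus S_2$ implies $S_1=S_2$ for finite $\gamma_i$ and sum-complete $S_i$. Thus Theorem \ref{old} is a special case of our results.

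\section{Examples with other order types}\label{examples}

Both examples are built from the increasing oscillation
\[
\theta=2\ 4\ 1\ 6\ 3\ 8\ 5\cdots,
\]
for which $\Sub(\theta)=\Av(321,2341,3412,4123)$ by \cite{BRV}. The inversion graph of $\theta$ is the ray $2,1,4,3,6,5,\ldots$. Its finite indecomposable subsets are the subpaths of this ray. Those with at least four points are \emph{simple}, meaning that they have no proper interval with more than one point. A subpath whose leftmost point has degree one is isomorphic to an initial subpath. Consequently a member of $\Sub(\theta)$ that begins with $2$ embeds in $\theta$ with first term going to first term.

To \emph{inflate} a point is to replace it by an interval, called a \emph{block}. Inflating the first term of $\theta$ by $21$ gives
\[
\beta=3\ 2\ 5\ 1\ 7\ 4\ 9\ 6\cdots.
\]
Put $H=\Sub(\beta)$. There is just one copy of $321$ in $\beta$, so its points lie in the kernel. Repeated use of Lemma \ref{kernel}(4) shows that $\beta$ is its own kernel.

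The class $H$ is finitely based. Indeed, suppose that all subpermutations of $\sigma$ of length at most $7$ lie in $H$. Since $\beta$ avoids $2341$, $3412$ and $4123$, either $\sigma\in\Sub(\theta)\subseteq H$ or $\sigma$ contains $321$. In the latter case, consider that copy of $321$ together with any four other points. We find that $\sigma$ begins with $3\,2$, and that deleting its first term leaves a member of $\Sub(\theta)$ beginning with $2$. Hence $\sigma\in H$.

Our first example shows that the periodic case of Theorem \ref{super} contains new classes even under the finite basis hypothesis. Take values $t_1<t_2<\cdots$ above all of $\beta$, and insert one before each left-to-right maximum:
\[
\pi_1=t_1\ 3\ 2\ t_2\ 5\ 1\ t_3\ 7\ 4\ t_4\ 9\ 6\cdots.
\]

\begin{proposition}
The permutation $\pi_1$ is its own kernel. The class $\Sub(\pi_1)$ is finitely based and is not natural.
\end{proposition}

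\begin{proof}
The only copy of $4321$ is $t_1\,3\,2\,1$. Lemma \ref{kernel}(4) then puts all of $\beta$, and hence all of $\pi_1$, in the kernel. The range has type $\omega+\omega$, so the class is not natural, by Lemma \ref{kernel}(3).

Grid $\pi_1$ with $\beta$ in a lower row and the $t_i$ in an upper row. In an indecomposable subsequence of $\beta$, two neighbouring terms are separated by one $t_i$ if they ascend and by none if they descend. The only exception is that one $t_i$ may separate the last two terms when the whole subsequence is a copy of $21$ or $321$. Also, just one $t_i$ lies to the left of the copy of $321$.

A gridded permutation therefore has a gridded copy in $\pi_1$ exactly when its upper row is increasing, its lower row lies in $H$, and its upper points do not exceed these allowances inside any sum component of the lower row or to the left of a lower $321$. For sufficiency, embed the components far apart. Neighbouring terms of a component are at distance at most $3$ in its inversion graph, whose degrees are at most $3$. So any failure of these conditions is witnessed by a bounded number of points.

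Now let $\sigma$ be a basis element of $\Sub(\pi_1)$. Its last term $z$ is not its maximum, because the class is closed under appending a new maximum. Let $s_1<\dots<s_m$ be the longest run of largest values that occur in increasing order. Then $z<s_1$, and the value $s_0=s_1-1$ lies to the right of $s_1$. Consider the ways of dividing $\sigma$ into two rows. A division below $s_0$ puts the descent $s_1s_0$ in the upper row. If $m\ge3$, a division above $s_3$ puts $s_1s_2s_3z$, a copy of $2341$, in the lower row. At most three divisions remain, and each is excluded by a bounded witness. All these points together form a non-member of bounded length, which by minimality is $\sigma$.
\end{proof}

Our second example marks the limit of Theorem \ref{main}. Form $\pi_2$ from $\theta$ by inflating the term $2$ by a copy $D$ of $4321$, leaving the term $1$ alone, and inflating every other term by $\beta$. Both orders of $\pi_2$ have type $\omega^2$.

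\begin{proposition}
The class $\Sub(\pi_2)$ is definable, and its kernel $\pi_2$ is not ultimately periodic. Moreover, $\pi_2$ is the kernel of a permutation $\pi$, both of whose orders have type $\omega^2+\omega$, such that $\Sub(\pi)$ is finitely based.
\end{proposition}

\begin{proof}
Deleting finitely many points from $\omega^2$ does not change the ordinal rank of $\omega n+j$ for large $n$. So every isomorphism between cofinite subsets of $\pi_2$ has fixed points.

A permutation lies in $\Sub(\pi_2)$ exactly when it is an inflation of a member of $\Sub(\theta)$ by blocks from $H$, except that the first block may be $4321$ if at most one point lies below it. This is definable, since the blocks can be specified by their leftmost points.

For the remaining claims we use the substitution decomposition \cite{AA}. A permutation of length greater than one that is neither a direct sum nor a skew sum is uniquely an inflation of a simple permutation of length at least four, its \emph{quotient}. Each of its proper intervals lies in a block. We claim:
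\begin{itemize}
\item[$(*)$] If such a permutation has a block outside $H$, then every embedding of it into $\pi_2$ maps its blocks into distinct blocks of $\pi_2$.
\end{itemize}
Indeed, the image cannot lie in one block of $\pi_2$, so these blocks cut it into proper intervals. Contracting the intervals gives an inflation of the quotient that is also a subpath of $\theta$. This subpath is simple, so it equals the quotient, proving $(*)$.

Let $C$ be the finite set of permutations obtained by inflating one point of $2413$ or $3142$ by a basis element of $H$. Let $W$ be the class of permutations all of whose simple subpermutations lie in $\Sub(\theta)$. The substitution closure of the increasing and decreasing oscillations is finitely based \cite[Proposition A.2]{Vatter}. Forbidding also the two decreasing oscillations of length five gives $W$, so $W$ is finitely based. The class $J=W\cap\Av(C)$ is sum-complete. Let $\rho$ be a direct sum listing each member of $J$ infinitely often, and put
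\[
\pi=\pi_2\oplus\rho,\qquad X=\Sub(\pi)=\Sub(\pi_2)\oplus J\subseteq W.
\]
By $(*)$, every copy in $\pi$ of a member of $C$ is a copy of $\alpha=5432716$ whose inflated block is $D$.

No point of $\rho$ lies in the kernel of $\pi$. Given $x\in\pi_2$, take a long initial subpath of $\theta$ that reaches the block of $x$. Form $F$ from $D$ and a non-empty finite subset of each other block along this subpath, choosing in the block of $x$ a set that pins $x$ within that block. As $F$ is indecomposable and contains $\alpha$, any embedding of $F$ into $\pi$ lands in $\pi_2$. By $(*)$ it induces an embedding of the subpath into the ray that fixes the first vertex. It therefore preserves every block, and fixes $x$. So $\pi_2$ is the kernel both of $\pi$ and of itself.

It remains to show that $X$ is finitely based. Let $n$ exceed by $7$ the greatest length of a member of $C$ or a basis element of $W$. Suppose that all subpermutations of $\sigma$ of length at most $n$ lie in $X$. Then $\sigma\in W$. If $\sigma$ avoids $C$, then $\sigma\in J\subseteq X$.

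Otherwise $\sigma$ contains a copy of $\alpha$, with inflated block $D'$. Any set of at most $n$ points containing this copy embeds in $\pi$ with $D'$ going to $D$. Hence $\sigma$ begins with $D'=5\,4\,3\,2$, and every copy in $\sigma$ of a member of $C$ has $D'$ as its inflated block. In particular, all sum components after the first lie in $J$.

The first component $\sigma_1$ contains the copy of $\alpha$. Its last term exceeds its first, so it is not a skew sum. Its quotient is therefore a simple subpath of $\theta$, and each point of the quotient lies in a copy of $2413$ or $3142$. It follows that every block other than the one containing $D'$ lies in $H$. The block containing $D'$ equals $D'$. For otherwise five of its points and three points from other blocks would form an indecomposable member of $X\setminus J$, and $(*)$ would map those five points into $D$. Thus the quotient begins with $2$, and its lowest block is a single point. Embedding the quotient in $\theta$, with first term going to first term, shows that $\sigma_1\in\Sub(\pi_2)$. Hence $\sigma\in X$.
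\end{proof}

\end{document}
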